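\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\uth}{\mathrm{U}^{\text{\upshape\th}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proventheorem}{Theorem}
\newtheorem{claim}{Claim}
\title{Superrosy dependent groups of rank 2\\ and It\^o's commutator calculation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ealy, Krupi\'nski and Pillay that a group of $\uth$-rank 2 with NIP and hereditarily finitely satisfiable generics is solvable-by-finite. The passage from rank 1 to rank 2 uses neither generic types nor involutions. It consists of It\^o's commutator calculation and two applications of the pigeonhole principle.
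\end{abstract}

\section{Introduction}

\subsection*{Motivation}

Groups of Morley rank 1 are abelian-by-finite (Reineke \cite{Re}), and groups of Morley rank 2 are solvable-by-finite (Cherlin \cite{Ch}). Cherlin and Shelah \cite{CS} obtained the same conclusions for superstable groups. Ealy, Krupi\'nski and Pillay \cite{EKP} extended them to a setting that also includes compact Lie groups. Here are their results, with their numbering.

\begin{maintheorem}\label{T1}
Assume NIP. A group of $\uth$-rank 1 with fsg is abelian-by-finite.
\end{maintheorem}

\begin{maintheorem}\label{T2}
Assume NIP. A group of $\uth$-rank 2 with hereditarily fsg is solvable-by-finite.
\end{maintheorem}

\begin{maintheorem}\label{T3}
An infinite field of ordinal $\uth$-rank whose additive group has fsg is algebraically closed.
\end{maintheorem}

\begin{maintheorem}\label{T4}
Let $G$ be as in Theorem \ref{T2} and not nilpotent-by-finite. Then there are a definable subgroup $G_1$ of finite index, with finite center, and an algebraically closed field $F$ interpretable in $G$, such that $H=G_1/Z(G_1)$ is definably isomorphic to $F^+\rtimes F^*$. Moreover $H=H^{00}$.
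\end{maintheorem}

The central result is Theorem \ref{T2}, and our purpose is to simplify its proof. The proof in \cite{EKP} starts from the Morley rank 2 argument (see \cite[Theorem 3.16]{Po}) and runs through fourteen claims. It shows that the Borel subgroups of a counterexample are self-normalizing relative to $G^{00}$, and finds an involution by means of generic types. It then extracts square roots and applies a map from the theory of black box groups. There are later theorems in dimension 2 by Wagner \cite{Wa} and by Karhum\"aki and Wagner \cite{KW}, but these assume that the group is pseudofinite.

Our starting point is It\^o's theorem \cite{It} that a product $AB$ of two abelian subgroups, if it is a group, is metabelian. For two Borels $A,B$ of a counterexample, the set $AB$ has full rank but need not be a group. However, It\^o's calculation needs only two factorizations at a time, and the pigeonhole principle, applied to double cosets, supplies infinitely many. This produces an infinite set of commuting elements which are all conjugate under $A$, and a contradiction follows at once. We know of no earlier use of It\^o's calculation for this purpose.

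The new argument is Proposition \ref{main}. The chain condition, the reduction modulo the center, the Borels and the finiteness of the number of double cosets are all found in \cite{EKP}. We prove what we need directly from the Lascar inequalities, so local ranks and \th-generics do not appear, and no result of \cite{EKP} is assumed. The proof of Theorem \ref{T2} is complete at the end of Section 3. Section 4 gives condensed versions of the known proofs of Theorems \ref{T3} and \ref{T4}.

\subsection*{Preliminaries}

We work in a monster model, with imaginaries, of a rosy theory $T$. Definability allows parameters, and $G$ is always a definable group with identity $e$. We put $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$. We write $C(X)$ and $N(X)$ for the centralizer and the normalizer in $G$. A \emph{centralizer} is a subgroup $C(X)$ with $X\subseteq G$ arbitrary.

\subsubsection*{Rosy Theories}

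``Rank'' means $\uth$-rank. We use only the following properties of it.

\begin{fact}[\cite{On}]\label{rank}
Let $D\subseteq E$ be small sets.
\begin{enumerate}
\item $\uth(a/D)=0$ if and only if $a\in\acl(D)$.
\item $\uth(a'/E)\leq\uth(a/D)$ for all $a'\models\tp(a/D)$, with equality for some $a'$.
\item $\uth(a/bD)+\uth(b/D)\leq\uth(ab/D)\leq\uth(a/bD)\oplus\uth(b/D)$.
\end{enumerate}
\end{fact}

The rank of a $D$-definable set $X$ is $\sup\{\uth(a/D):a\in X\}$. It does not depend on $D$, and it is positive exactly when $X$ is infinite.

\subsubsection*{Dependence}

\begin{fact}[Baldwin and Saxl \cite{BS}]\label{BS}
Assume NIP. For each uniformly definable family of subgroups of $G$ there is $n$ such that every finite intersection of its members is an intersection of at most $n$ of them.
\end{fact}

\subsubsection*{Finitely Satisfiable Generics}

The group $G$ has \emph{fsg} if there are a global type $\p$ in $G$ and a small model $M$ such that all left translates of $\p$ are finitely satisfiable in $M$. It has \emph{hereditarily fsg} if all its definable subgroups have fsg. The model $M$ may be enlarged freely. Both properties pass to definable subgroups of finite index (translate $\p$ into the subgroup) and to definable quotients (take the image of $\p$).

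\begin{fact}[{\cite[4.2, 4.3 and 4.5]{HPP}}]\label{fsg}
\mbox{}
\begin{enumerate}
\item If $\p$ witnesses that $G$ has fsg, then $G$ has a smallest type-definable subgroup of bounded index, $G^{00}$, and this is the stabilizer of $\p$.
\item If $H$ is a definable normal subgroup of $G$, and both $H$ and $G/H$ have fsg, then $G$ has fsg.
\end{enumerate}
\end{fact}

The group $G^{00}$ is invariant under definable automorphisms of $G$. If it is definable, then it has finite index, by saturation.

\section{Rosy groups}

\begin{lemma}\label{fibre}
Let $X$ have finite rank, and let $f:X\to Y$ be a definable surjection whose fibers all have rank $d$. Then $\uth(X)=d+\uth(Y)$.
\end{lemma}

\begin{proof}
Name the parameters of $f$. By Fact \ref{rank}, $\uth(x)=\uth(x/f(x))+\uth(f(x))$ for $x\in X$. The summands are at most $d$ and $\uth(Y)$. Both bounds are attained if we choose first $f(x)$ and then $x$.
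\end{proof}

Let $G$ have finite rank, and let $H,K$ be definable subgroups. Applying the lemma to quotient maps, projections and multiplication, we obtain:
\begin{enumerate}
\item[(R1)] $\uth(G)=\uth(H)+\uth(G/H)$. So $H$ has finite index if and only if $\uth(H)=\uth(G)$. Also $\uth(x^G)=\uth(G)-\uth(C(x))$.
\item[(R2)] If all classes of a definable equivalence relation on a subset of $G$ have rank $\uth(G)$, then there are finitely many classes.
\item[(R3)] If $H\cap K$ is finite, then $\uth(HK)=\uth(H)+\uth(K)$.
\end{enumerate}

\begin{lemma}\label{dcc}
Assume NIP, and let $G$ have finite rank. Then $G$ has no infinite descending chain of centralizers. In particular, each centralizer is the centralizer of a finite set, and so is definable.
\end{lemma}

\begin{proof}
Otherwise there is a strictly descending chain $C(x_0)>C(x_0,x_1)>\cdots$. Its members are uniformly definable by Fact \ref{BS}. Compactness then gives a chain of definable subgroups of order type $\mathbb Q$. Each of these has infinite index in every larger one, so by (R1) their ranks are all different. This is impossible.
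\end{proof}

Call a group \emph{reduced} if the centralizer of every non-trivial element has infinite index.

\begin{lemma}\label{reduce}
Assume NIP, and let $G$ have finite rank. Then $G$ has a definable subgroup $G_0$ of finite index such that either $Z(G_0)$ is infinite or $G_0/Z(G_0)$ is reduced.
\end{lemma}

\begin{proof}
By Lemma \ref{dcc} there is a smallest centralizer $G_0$ of finite index. Suppose $Z=Z(G_0)$ is finite, and $xZ$ has finitely many conjugates in $G_0/Z$. Then $x$ has finitely many conjugates in $G_0$, so $C(x)$ has finite index in $G$. Hence $G_0\leq C(x)$, that is, $x\in Z$.
\end{proof}

The next lemma needs no assumption on rank.

\begin{lemma}\label{type}
If $G$ has fsg and $G=G^{00}$, then there is exactly one left-invariant global type $\p$ in $G$, and $\p=\p^{-1}$.
\end{lemma}

\begin{proof}
Let $\p$ and $M$ witness fsg. Then $\p$ is left-invariant by Fact \ref{fsg}. Let $\q$ be any left-invariant global type in $G$, and let $X\subseteq G$ belong to $\p$. Enlarge $M$ so that $G$ and $X$ are $M$-definable, and take $a\models\q|M$. The set $aX$ contains some $m\in M$. Then $a\in mX^{-1}$, so $mX^{-1}\in\q$, so $X^{-1}\in\q$. Thus $\q=\p^{-1}$, and this applies in particular to $\q=\p$.
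\end{proof}

\section{Groups of $\uth$-rank 1}

The first half of the next proof follows Reineke's method, as in \cite{EKP}. The second half is a count in the style of Brauer and Fowler \cite{BF}.

\begin{proposition}\label{centralizer}
An infinite group $G$ of finite rank with fsg has a non-trivial element with infinite centralizer.
\end{proposition}

\begin{proof}
Suppose not. Then all elements have finite order, and by (R1) and (R2) there are finitely many conjugacy classes. So the normal subgroup $G^{00}$ is definable and has finite index. It is again a counterexample, so we may assume $G=G^{00}$.

The type $\p$ of Lemma \ref{type} lies in a single conjugacy class $y^G$, and $y\neq e$ because $\p$ is invariant. As $\p=\p^{-1}$, we have $y^h=y^{-1}$ for some $h$. If $h$ has odd order, then it is a power of $h^2\in C(y)$, so $y$ is an involution. If $h$ has even order, then some power of $h$ is an involution. In either case $G$ contains an involution $i$.

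Now $i$ inverts each of the infinitely many elements $ij$ with $j\in i^G$. Infinitely many of them lie in one class $x^G$, where $x\ne e$. So there are infinitely many $g$ such that $i$ inverts $x^g$, that is, $gig^{-1}$ inverts $x$. But the elements inverting $x$ form a coset of the finite group $C(x)$, and the map $g\mapsto gig^{-1}$ has finite fibers. This is a contradiction.
\end{proof}

\begin{proventheorem}
Assume NIP. A group $G$ of rank 1 with fsg is abelian-by-finite.
\end{proventheorem}

\begin{proof}
Take $G_0$ as in Lemma \ref{reduce}. If $Z(G_0)$ is infinite, it has finite index by (R1). Otherwise $G_0/Z(G_0)$ is reduced of rank 1. Its non-trivial elements then have finite centralizers, contrary to Proposition \ref{centralizer}.
\end{proof}

\section{Groups of $\uth$-rank 2}

Let $A,B$ be abelian subgroups of any group. Since $[x,y]=x^{-1}x^y=(y^{-1})^xy$, we have
\begin{equation}\label{id}
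[a,\,a'ga'']=[a,g]^{a''}\qquad\text{and}\qquad[b'gb'',\,b]=[g,b]^{b''}
\end{equation}
for all $a,a',a''\in A$, all $b,b',b''\in B$ and all $g$. The following is a special case of the calculation in \cite{It}.

\begin{lemma}\label{ito}
Let $a\in A$ and $b,c\in B$. If $ba^{-1}$ and $ca^{-1}$ lie in $AB$, then $[a,b]$ commutes with $[a,c]$.
\end{lemma}

\begin{proof}
Write $ba^{-1}=a_1b_1$ and $ac^{-1}=b_2a_2$ with $a_1,a_2\in A$ and $b_1,b_2\in B$. By (\ref{id}),
\begin{align*}
[a,b]^{a^{-1}c^{-1}}&=[a,ba^{-1}]^{c^{-1}}=[a,b_1]^{c^{-1}}=[ac^{-1},b_1]=[a_2,b_1],\\
[a,b]^{c^{-1}a^{-1}}&=[ac^{-1},b]^{a^{-1}}=[a_2,b]^{a^{-1}}=[a_2,ba^{-1}]=[a_2,b_1].
\end{align*}
So $[a,b]$ commutes with $a^{-1}c^{-1}(c^{-1}a^{-1})^{-1}=[a,c]$.
\end{proof}

\begin{definition}
A \emph{Borel} is an abelian subgroup which is minimal among the infinite centralizers.
\end{definition}

\begin{lemma}\label{borel}
Assume NIP, and let $G$ be reduced of rank 2.
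\begin{enumerate}
\item[(i)] Every infinite set $X$ of pairwise commuting elements centralizes some Borel.
\item[(ii)] If $A\neq B$ are Borels and $H\geq A$ is a definable subgroup of infinite index in $G$, then $H\cap B$ is finite.
\item[(iii)] A non-trivial element $x$ centralizes at most one Borel. In particular, distinct Borels intersect trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The centralizer $C(C(X))$ is abelian and contains $X$. By Lemma \ref{dcc} it contains a Borel.

(ii) By minimality, $A\cap B$ is finite. If $H\cap B$ were infinite, the subset $A(H\cap B)$ of $H$ would have rank 2 by (R3), contrary to (R1).

(iii) Apply (ii) to $H=C(x)$.
\end{proof}

\begin{proposition}\label{main}
Assume NIP. Let $G$ be reduced of rank 2, with an infinite abelian subgroup. Then the normalizer of some Borel has finite index in $G$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{borel}(ii),
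\begin{equation}\label{norm}
N(A)\cap B\text{ is finite for any two distinct Borels }A,B.
\end{equation}
Fix a Borel $A$, which exists by Lemma \ref{borel}(i), and a conjugate $B\neq A$ of it.

\begin{claim}\label{c1}
$B$ meets only finitely many double cosets $AgA$, and $A$ meets only finitely many double cosets $BgB$.
\end{claim}

\noindent\emph{Proof.}
For $g\notin N(A)$ we have $A^g\cap A=\{e\}$, so $AgA=gA^gA$ has rank 2 by (R3). These double cosets partition $G\setminus N(A)$, so by (R2) there are finitely many. By (\ref{norm}) they cover all but finitely many elements of $B$. The second statement is symmetric. \hfill$\square$

\begin{claim}\label{c2}
There are $a\in A\setminus\{e\}$ and an infinite set $S\subseteq B$ with $Sa^{-1}\subseteq AB$.
\end{claim}

\noindent\emph{Proof.}
By Claim \ref{c1}, $A\cap BaB$ is infinite for some $a\in A$. Here $a\neq e$, because $A\cap B=\{e\}$. For each $u\in A\cap BaB$, choose $b\in B$ with $u\in Bab^{-1}$. Then $ba^{-1}\in u^{-1}B\subseteq AB$. Different $u$ give different $b$, since a coset of $B$ contains at most one element of $A$. \hfill$\square$

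\medskip
By Claim \ref{c1} again, we may shrink $S$ to an infinite set lying in a single double coset $AgA$. Put
\[X=\{[a,b]:b\in S\}.\]
The elements of $X$ commute pairwise, by Lemma \ref{ito}. They are all conjugate under $A$, by (\ref{id}). And $X$ is infinite, since $[a,b]=a^{-1}a^b$ and $C(a)\cap B$ is finite by Lemma \ref{borel}(ii).

So $X$ centralizes a Borel $D$. Fix $x\in X\setminus\{e\}$. There are infinitely many $u\in A$ with $x^u\in X$. For each of them, $x^u$ centralizes both $D$ and $D^u$, so $u\in N(D)$ by Lemma \ref{borel}(iii). Now (\ref{norm}) forces $D=A$. But then $X\subseteq x^A=\{x\}$, a contradiction.
\end{proof}

\begin{proventheorem}
Assume NIP. A group $G$ of rank 2 with hereditarily fsg is solvable-by-finite.
\end{proventheorem}

\begin{proof}
Take $G_0$ as in Lemma \ref{reduce}. If $Z(G_0)$ is infinite, then $G_0/Z(G_0)$ has rank at most 1, so $G$ is nilpotent-by-finite by Theorem \ref{T1}. Otherwise we may replace $G$ by $G_0/Z(G_0)$ and assume that $G$ is reduced.

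By Proposition \ref{centralizer}, $C(x)$ is infinite for some $x\ne e$. This group has rank 1 and fsg, so by Theorem \ref{T1} it has an infinite abelian subgroup. Proposition \ref{main} gives a Borel $A$ with $N(A)$ of finite index. Now $A$ is abelian, and $N(A)/A$ has fsg and rank at most 1, so it is abelian-by-finite by Theorem \ref{T1}.
\end{proof}

\begin{remark}
NIP entered only through Lemma \ref{dcc}. It may therefore be replaced by the descending chain condition on centralizers in definable sections of $G$, which covers the form of the theorem given in \cite[Theorem 3.1]{EKP}.
\end{remark}

\begin{remark}
Proposition \ref{main} does not assume fsg. So, under NIP, a group of rank 2 is solvable-by-finite whenever it has an infinite abelian subgroup and its definable sections of rank 1 are abelian-by-finite.
\end{remark}

\section{Superrosy fields}

The two proofs below follow \cite{EKP} in outline. The first is an adaptation of Macintyre's argument \cite{Ma}, and the second of Zilber's field construction (see \cite{Po}).

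\begin{proventheorem}
An infinite field $K$ of ordinal rank such that $K^+$ has fsg is algebraically closed.
\end{proventheorem}

\begin{proof}
Let $L$ be a finite extension of $K$. It is definable and has ordinal rank, and $L^+$ has fsg by Fact \ref{fsg}. The group $(L^+)^{00}$ is a non-zero ideal, so it is $L^+$. By Lemma \ref{type}, $L^+$ has a unique invariant global type, which is therefore also fixed by $L^*$. A global type lies in exactly one coset of a type-definable subgroup of bounded index. Hence
\begin{equation}\label{conn}
\text{$L^+$ and $L^*$ have no proper type-definable subgroups of bounded index.}
\end{equation}

Let $H$ be $L^+$ or $L^*$, and let $f$ be a definable endomorphism of $H$ with finite kernel. We claim that $f$ is onto. Otherwise $f(H)$ has infinite index by (\ref{conn}), and so $f^{n+1}(H)$ has infinite index in $f^n(H)$ for all $n$. Name the parameters. By saturation there is $h\in H$ whose cosets $c_n$ modulo $f^n(H)$ satisfy $c_{n+1}\notin\acl(c_n)$ for all $n$. By Fact \ref{rank} the ordinals $\uth(h/c_n)$ decrease strictly, which is absurd.

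So the maps $x\mapsto x^n$ for $n\geq1$, and $x\mapsto x^p-x$ in characteristic $p>0$, are onto $L$. In particular $K$ is perfect. If $K$ is not algebraically closed, then some such $L$ has a cyclic extension $L'$ of prime degree $q$; take $q$ as small as possible. Adjoining the $q$th roots of unity to $L$ gives a Galois extension of degree less than $q$, which is trivial by minimality. Thus $L'/L$ is a Kummer or Artin--Schreier extension, contradicting surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
As in the proof of Theorem \ref{T2}, $Z(G_0)$ is finite and $G_0/Z(G_0)$ is reduced. A subgroup of finite index in this quotient is centerless, so its preimage has center $Z(G_0)$. We may therefore assume that $G$ is reduced, and look for $H$ among its definable subgroups of finite index.

Let $A$ be a Borel with $N(A)$ of finite index. Since $N(A)/A$ is abelian-by-finite and $C(A)$ has infinite index, there is $t\in N(A)\setminus C(A)$ such that $t^{N(A)}$ lies in finitely many cosets of $A$. By (R1), $A$ and $C(t)$ have rank 1. By Theorem \ref{T1} and Lemma \ref{borel}(i), $t$ centralizes a Borel $B$, and $B\ne A$. The infinite abelian group $S=B\cap N(A)$ acts on $A$ by conjugation.

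By Lemma \ref{borel}(ii), each $a\in A\setminus\{e\}$ has an infinite orbit, and each $s\in S\setminus\{e\}$ has finitely many fixed points. If $s$ fixed $a$, it would fix the whole orbit of $a$. So $S$ acts freely on $A\setminus\{e\}$, and by (R2) it has finitely many orbits. Hence every non-trivial $S$-invariant subgroup of $A$ is definable and has finite index in $A$. The smallest one is $V=A^{00}$, which we write additively.

Let $F$ be the commutative ring of endomorphisms of $V$ generated by $S$. Then $V$ is a faithful simple $F$-module. So $F$ is a field, and $r\mapsto rv$ is an isomorphism $F^+\to V$ for each $v\neq0$. Choose $v$ whose orbit $Sv$ belongs to the invariant type of $V$. This orbit meets all its translates, so $V=Sv-Sv$ and $F=S-S$. Thus $F$ is interpretable as a quotient of $S\times S$. Only the group structure is needed, since $A$ and $B$ are centralizers and $V$ is a finite union of orbits.

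By Theorem \ref{T3}, $F$ is algebraically closed. The subgroup $S$ has finite index in the divisible group $F^*$, so $S=F^*$. Hence $H=VS$ is definably isomorphic to $F^+\rtimes F^*$. It has rank 2, so it has finite index in $G$. Finally, by (\ref{conn}), a type-definable subgroup of bounded index in $H$ contains both $V$ and $S$, so $H=H^{00}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. T. Baldwin, J. Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A 21 (1976), 267--276.

\bibitem{BF} R. Brauer, K. A. Fowler, \emph{On groups of even order}, Ann. of Math. 62 (1955), 565--583.

\bibitem{Ch} G. Cherlin, \emph{Groups of small Morley rank}, Ann. Math. Logic 17 (1979), 1--28.

\bibitem{CS} G. Cherlin, S. Shelah, \emph{Superstable fields and groups}, Ann. Math. Logic 18 (1980), 227--270.

\bibitem{EKP} C. Ealy, K. Krupi\'nski, A. Pillay, \emph{Superrosy dependent groups having finitely satisfiable generics}, Ann. Pure Appl. Logic 151 (2008), 1--21; arXiv:0706.0486.

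\bibitem{HPP} E. Hrushovski, Y. Peterzil, A. Pillay, \emph{Groups, measures, and the NIP}, J. Amer. Math. Soc. 21 (2008), 563--596.

\bibitem{It} N. It\^o, \emph{\"Uber das Produkt von zwei abelschen Gruppen}, Math. Z. 62 (1955), 400--401.

\bibitem{KW} U. Karhum\"aki, F. O. Wagner, \emph{Finite-dimensional pseudofinite groups of small dimension, without CFSG}, arXiv:2408.11484.

\bibitem{Ma} A. Macintyre, \emph{On $\omega_1$-categorical theories of fields}, Fund. Math. 71 (1971), 1--25.

\bibitem{On} A. Onshuus, \emph{Properties and consequences of thorn-independence}, J. Symbolic Logic 71 (2006), 1--21.

\bibitem{Po} B. Poizat, \emph{Stable Groups}, Math. Surveys Monogr. 87, Amer. Math. Soc., 2001.

\bibitem{Re} J. Reineke, \emph{Minimale Gruppen}, Z. Math. Logik Grundlagen Math. 21 (1975), 357--359.

\bibitem{Wa} F. O. Wagner, \emph{Dimensional groups and fields}, arXiv:1511.09272.

\end{thebibliography}

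\end{document}
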